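\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\K{\mathcal{K}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\cyc{\operatorname{cyc}}
\newcommand\fix{\operatorname{fix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Ehrhart positivity with a two-row factor]{Ehrhart positivity for Littlewood--Richardson coefficients with a two-row factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The King--Tollu--Toumazet positivity conjecture asserts that stretched Littlewood--Richardson coefficients are polynomials with nonnegative coefficients. We prove it whenever one of the three partitions has at most two rows, with no restriction on the other two, and for all two-row skew Kostka numbers. Both results follow from a formula that writes each coefficient of a stretched $\SL_2$ tensor product multiplicity as a positive combination of volumes of polygon spaces. The formula also gives multivariate positivity, the two-row case of Alexandersson's column-monotonicity conjecture, and new proofs of the Ehrhart positivity of hypersimplices and of slices of boxes.
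\end{abstract}

\maketitle

\section{Introduction and Results}

Semistandard Young tableaux are counted by lattice points in polytopes. The tableaux of skew shape $\lambda/\mu$ with bounded entries are the lattice points of a Gelfand--Tsetlin polytope, and multiplying $\lambda$ and $\mu$ by $N$ dilates this polytope. Their number is therefore a polynomial in $N$. A polytope is \emph{Ehrhart positive} if the number of lattice points in its $N$-th dilate is a polynomial in $N$ without negative coefficients. Ferroni--Morales--Panova~\cite{FMP} established this property for order polytopes of skew shapes. Jochemko--Menon extended their result to marked order polytopes and deduced the following statement, which had been conjectured by Alexandersson--Alhajjar~\cite{AA}.

\begin{thm}[{\cite[Theorem 3.5]{JM}}]\label{thm:JM}
Skew Gelfand--Tsetlin polytopes are Ehrhart positive.
\end{thm}

Theorem~\ref{thm:JM} counts tableaux of all weights together. Once the weight is prescribed one obtains Kostka numbers $K_{\lambda/\mu,\nu}$, which are special cases of Littlewood--Richardson coefficients $c^\lambda_{\mu\nu}$. If $c^\lambda_{\mu\nu}\neq0$, then $N\mapsto c^{N\lambda}_{N\mu,N\nu}$ is again a polynomial~\cite{DW,Rassart}, and King--Tollu--Toumazet~\cite{KTT} conjectured that its coefficients are nonnegative. Ferudun~\cite{Ferudun} recently proved this when all three partitions have at most five parts. These hypotheses bound the degree of the polynomial.

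For unbounded degree, the closest results concern sections of boxes by a hyperplane $x_1+\cdots+x_n=r$, which count tableaux with two letters. Their Ehrhart positivity is due to Ferroni~\cite{Ferroni} for hypersimplices and to Ferroni--McGinnis~\cite{FM} in general, and it has been extended to polypositroids by Li--Shao~\cite{LS}. All of these are lattice polytopes. Gelfand--Tsetlin polytopes with fixed weight need not be, even for shapes with two rows (Example~\ref{ex:vertex}).

We prove the conjecture for the following family, in which the number of parts and the degree are unbounded.

\begin{thm}\label{thm:LR}
Let $\lambda,\mu,\nu$ be partitions with $m$ parts, zeros allowed, and $c^\lambda_{\mu\nu}\ne0$. Suppose that one of the three has at least $m-2$ equal parts. Then the polynomial $c^{N\lambda}_{N\mu,N\nu}$ has nonnegative coefficients. In particular, this holds if one of $\lambda,\mu,\nu$ has at most two nonzero parts.
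\end{thm}

Behind Theorem~\ref{thm:LR} is an exact formula for $\SL_2$. Let $U_a$ be the irreducible $\SL_2$-module of dimension $a+1$. For $n\ge2$ and $c=(c_0,\ldots,c_n)\in\Z_{\ge0}^{n+1}$ put
\[
M(c)\ =\ \dim\,(U_{c_0}\otimes\cdots\otimes U_{c_n})^{\SL_2}.
\]
The \emph{polygon cone} is
\[
\C_n\ =\ \Big\{c\in\R^{n+1}_{\ge0}\colon c_i\le\sum_{j\ne i}c_j\text{ for all }i\Big\}.
\]
Its section by $\sum c_i=2$ is a hypersimplex, so $\C_n$ is generated by the vectors $e_i+e_j$ with $i\neq j$. We call $c\in\C_n\cap\Z^{n+1}$ \emph{admissible} if its coordinate sum is even. By the Clebsch--Gordan rule, $M(c)\neq0$ implies that $c$ is admissible.

For $k\ge2$, $b\in\R^{k+1}_{\ge0}$ and $T\subseteq[k]=\{1,\ldots,k\}$, write $b(T)=\sum_{i\in T}b_i$ and
\[
s_T(b)=\frac{b([k])-b_0}{2}-b(T),\qquad
V(b)=\frac1{(k-2)!}\sum_{T\subseteq[k]}(-1)^{|T|}\,s_T(b)_+^{\,k-2}.
\]
Here $s_+^d$ means $s^d$ for $s>0$ and $0$ otherwise, also when $d=0$. Up to normalization, $V(b)$ is the volume of the space of polygons in $\R^3$ with side lengths $b_0,\ldots,b_k$; see~\cite{HK,Takakura}. We will not use this interpretation, only the fact that $V\ge0$ for $k\geq 3$, which is reproved below.

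For a permutation $\sigma$ of $\{0,1,\ldots,n\}$, let $\cyc(\sigma)$ be its number of cycles, $\fix(\sigma)$ its number of fixed points in $[n]$, and $\ell(\sigma)$ the length of the cycle through $0$. Let $c_\sigma$ be the vector of sums of $c$ over the cycles of $\sigma$, with the cycle through $0$ listed first.

\begin{thm}\label{thm:formula}
For admissible $c$ and all integers $N\ge0$ we have $M(Nc)=1+\sum_{d=1}^{n-2}M_d(c)N^d$, where
\[
M_d(c)\ =\ \frac{d!}{n!}\sum_{\cyc(\sigma)=d+3}\fix(\sigma)\,\big(n-\ell(\sigma)\big)\,V(c_\sigma).
\]
Every summand is nonnegative.
\end{thm}

The weights in this formula do not depend on $c$. Thus each coefficient is a fixed positive combination of volumes of smaller polygon spaces, obtained by merging sides.

As in~\cite{JM}, positivity also holds in a multivariate sense. The hyperplanes $s_S=0$, $S\subseteq[n]$, cut $\C_n$ into finitely many closed full-dimensional cones, which we call \emph{chambers}.

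\begin{thm}\label{thm:multi}
If $c^1,\ldots,c^q$ are admissible and lie in a common chamber, then $M(t_1c^1+\cdots+t_qc^q)$, for $t\in\Z_{\ge0}^q$, is a polynomial in $t_1,\ldots,t_q$ with nonnegative coefficients.
\end{thm}

The coefficients can moreover be compared across chambers.

\begin{thm}\label{thm:mono}
For all $c,c'\in\C_n$ and $1\le d\le n-2$ we have $M_d(c+c')\ge M_d(c)$.
\end{thm}

These results yield the King--Tollu--Toumazet conjecture for two-row skew Kostka numbers (Theorem~\ref{thm:kostka}) and the two-row case of a strengthening proposed by Alexandersson~\cite[Conjecture 3.5]{Alex} (Theorem~\ref{thm:column}). The positivity theorems of~\cite{Ferroni,FM} are recovered by making two of the weights large (Corollary~\ref{cor:box}).

Our proof starts from the classical inclusion--exclusion formula for $M$. The series $\log\frac{1-x}{1-y}$ that we use to expand it also underlies Ferroni's weighted Lah numbers~\cite{Ferroni}. Writing Ehrhart coefficients as weighted sums of volumes goes back to McMullen~\cite{McMullen}. The new step is the positive expansion in Proposition~\ref{prop:expansion}. The argument is specific to rank one: we do not settle the King--Tollu--Toumazet conjecture in general, nor for a factor with three rows.

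\section{Proofs of Theorems~\ref{thm:formula}, \ref{thm:multi} and~\ref{thm:mono}}

For $0\le j\le n$ define the numbers $\alpha_{j,d}$ by the polynomial identity
\[
(-1)^j\binom{s-j+n-2}{n-2}\ =\ \sum_{d=0}^{n-2}\alpha_{j,d}\,s^d .
\]
In this section we \emph{define}, for $1\le d\le n-2$,
\begin{equation}\label{eq:Md}
M_d(c)\ =\ \sum_{S\subseteq[n]}\alpha_{|S|,d}\;s_S(c)_+^{\,d},
\end{equation}
and we show that this agrees with the expression in Theorem~\ref{thm:formula}. The function $M_d$ is continuous, piecewise polynomial and homogeneous of degree $d$.

\begin{lem}\label{lem:IE}
For admissible $c$ we have $M(c)=1+\sum_{d=1}^{n-2}M_d(c)$.
\end{lem}

\begin{proof}
The number $M(c)$ is the multiplicity of $U_{c_0}$ in $U_{c_1}\otimes\cdots\otimes U_{c_n}$. This is the dimension of the weight space of weight $c_0$ minus that of weight $c_0+2$. With $s_S=s_S(c)\in\Z$ we obtain
\[
M(c)\ =\ [z^{s_\varnothing}]\,(1-z)\prod_{i=1}^n\frac{1-z^{c_i+1}}{1-z}\ =\ \sum_{S\subseteq[n]}(-1)^{|S|}\,[z^{s_S-|S|}]\,(1-z)^{-(n-1)} .
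\]
Fix $S$ and put $j=|S|$. If $j=0$, then $s_S\ge0$ because $c\in\C_n$, and the term equals $1+\sum_{d\ge1}\alpha_{0,d}(s_S)_+^d$.

If $1\le j\le n-2$, the term is $(-1)^j\binom{s_S-j+n-2}{n-2}$ for $s_S\ge j$ and zero otherwise. As a polynomial in $s_S$, the binomial coefficient vanishes at $0,1,\ldots,j-1$. Hence the term equals $\sum_{d\ge1}\alpha_{j,d}(s_S)_+^d$.

If $j\ge n-1$, then $s_S\le0$ because $c\in\C_n$. Both the term and $\sum_{d\ge1}\alpha_{j,d}(s_S)_+^d$ are then zero.
\end{proof}

We next collect the properties of $V$ that we need. Call $b\in\R_{>0}^{k+1}$ \emph{generic} if no $s_T(b)$ is zero. For $i\ne j$ let $b^{ij}\in\R^k$ be obtained from $b$ by replacing $b_i$ and $b_j$ with their sum, which is listed first if $0\in\{i,j\}$.

\begin{lem}\label{lem:V}
Let $k\ge2$ and $b\in\R^{k+1}_{\ge0}$.
\begin{enumerate}
\item If $b\notin\C_k$, then $V(b)=0$. If $k=2$ and $b\in\C_2$ is generic, then $V(b)=1$.
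\item If $k\ge3$ and $b$ is generic, the derivative of $V$ at $b$ in the direction $e_i+e_j$ is $V(b^{ij})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $b_0>b([k])$, all $s_T(b)$ are negative. If some $b_i$ with $i\ge1$ exceeds the sum of the other entries, then $s_T(b)>0$ exactly when $i\notin T$. In this case $V(b)$ is a $(k-1)$-fold finite difference of a polynomial of degree $k-2$, so it vanishes. For generic $b\in\C_2$, only $s_\varnothing(b)$ is positive.

(2) For $i,j\ge1$, the derivative of $s_T$ is $1-|T\cap\{i,j\}|$. So only the sets containing both or neither of $i,j$ contribute, and they do so with the signs they have in $V(b^{ij})$. For $i=0$, the derivative of $s_T$ is $-1$ if $j\in T$ and $0$ otherwise. The claim follows because $s_T(b)=s_{T\setminus\{j\}}(b^{0j})$ for $j\in T$.
\end{proof}

For a set partition $\pi$ of $\{0,\ldots,n\}$, let $c_\pi$ be the vector of block sums of $c$, with the block of $0$ first. If the blocks are $B_0\cup\{0\},B_1,\ldots,B_k$, then
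\begin{equation}\label{eq:merge}
s_T(c_\pi)\ =\ s_S(c)\qquad\text{for } S=B_0\cup\bigcup_{i\in T}B_i .
\end{equation}
Suppose that $k\ge2$. By~\eqref{eq:merge}, on the interior of a chamber $\K$ the vector $c_\pi$ is generic, and $V(c_\pi)$ agrees with a homogeneous polynomial $V_\pi(c)$ of degree $k-2$. For $k\ge3$ this agreement extends to all of $\K$ by continuity.

\begin{prop}\label{prop:mixed}
If $\pi$ has at least three blocks and $c^1,\ldots,c^q\in\K$, then $V_\pi(t_1c^1+\cdots+t_qc^q)$ has nonnegative coefficients. In particular, $V_\pi\ge0$ on $\K$.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=2$, the polynomial $V_\pi$ is $0$ or $1$ by Lemma~\ref{lem:V}(1). Let $k\ge3$. For $c\ge0$, the condition $c_\pi\in\C_k$ says that $s_\varnothing(c_\pi)\ge0$ and $s_{[k]\setminus\{i\}}(c_\pi)\le0$ for all $i\in[k]$. By~\eqref{eq:merge}, it holds either everywhere or nowhere on the interior of $\K$.

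If it holds nowhere, then $V_\pi=0$ by Lemma~\ref{lem:V}(1). Otherwise every $c^h_\pi$ lies in $\C_k$, so $c_\pi^h=\sum_{i<j}m^h_{ij}(e_i+e_j)$ with $m^h_{ij}\ge0$. Let $\pi^{ij}$ arise from $\pi$ by merging blocks $i$ and $j$. Lemma~\ref{lem:V}(2) gives the polynomial identity
\[
\frac{\partial}{\partial t_h}V_\pi(t_1c^1+\cdots+t_qc^q)\ =\ \sum_{i<j}m^h_{ij}\,V_{\pi^{ij}}(t_1c^1+\cdots+t_qc^q).
\]
By induction, all first partial derivatives have nonnegative coefficients. Since there is no constant term, the claim follows.
\end{proof}

The following device turns sums like~\eqref{eq:Md} into sums of volumes. For a power series $Q(x,y)$ and $d\ge0$, put
\[
\langle Q\rangle_{c,d}\ =\ \sum_{S\subseteq[n]}|S|!\,(n-|S|)!\,\Big([x^{|S|}y^{n-|S|}]\,Q\Big)\,s_S(c)_+^{\,d}.
\]
Only the homogeneous part of $Q$ of degree $n$ matters.

\begin{lem}\label{lem:pairing}
Let $k=d+2$, $p\ge0$ and $a_1,\ldots,a_k\ge1$ with $p+a_1+\cdots+a_k=n$. Then
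\[
\Big\langle x^p\prod_{i=1}^k(y^{a_i}-x^{a_i})\Big\rangle_{c,d}\ =\ d!\,p!\,a_1!\cdots a_k!\sum V\big(c_0+c(B_0),\,c(B_1),\ldots,c(B_k)\big),
\]
where the sum is over all ordered decompositions $[n]=B_0\sqcup\cdots\sqcup B_k$ with $|B_0|=p$ and $|B_i|=a_i$ for $i\geq1$.
\end{lem}

\begin{proof}
Expand each $V$ on the right according to its definition and apply~\eqref{eq:merge}. Fix $T\subseteq[k]$ and a set $S\subseteq[n]$ of size $p+\sum_{i\in T}a_i$. The number of decompositions with $S=B_0\cup\bigcup_{i\in T}B_i$ is $|S|!\,(n-|S|)!/(p!\,a_1!\cdots a_k!)$. Hence the pair $(S,T)$ contributes $(-1)^{|T|}|S|!\,(n-|S|)!\,s_S(c)_+^d$ to the right-hand side. It contributes the same amount to the left-hand side when the product is multiplied out.
\end{proof}

It remains to expand a generating function of the $\alpha_{j,d}$ positively in the products of Lemma~\ref{lem:pairing}. Define formal power series $G_d(x,y)$ by
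\[
G\ =\ \sum_{d\ge0}G_d(x,y)\,s^d\ =\ \sum_{\substack{j,l\ge0\\ j+l\ge2}}(-1)^j\,(s-j+1)(s-j+2)\cdots(s+l-2)\,\frac{x^jy^l}{j!\,l!}.
\]
The product has $j+l-2$ factors. Taking $j+l=n$ we see that
\begin{equation}\label{eq:coef}
j!\,(n-j)!\,[x^jy^{n-j}]\,G_d\ =\ (n-2)!\,\alpha_{j,d},\qquad\text{so}\qquad (n-2)!\,M_d(c)=\langle G_d\rangle_{c,d}.
\end{equation}

\begin{prop}\label{prop:expansion}
For $d\ge0$,
\begin{align}
G_d&=\frac1{(d+1)!}\int_x^y\Big(\log\frac{1-x}{1-\xi}\Big)^{d+1}d\xi\label{eq:int}\\
&=\frac{1}{(d+1)!}\sum_{p\ge0}\ \sum_{a_1,\ldots,a_{d+1}\ge1}\frac{A}{(A+p)(A+p+1)}\;x^p\,(y-x)\prod_{i=1}^{d+1}\frac{y^{a_i}-x^{a_i}}{a_i},\label{eq:pos}
\end{align}
where $A=a_1+\cdots+a_{d+1}$.
\end{prop}

\begin{proof}
For $j+l\ge2$, the product $s(s-1)\cdot(s-j+1)\cdots(s+l-2)$ equals the falling factorial $s(s-1)\cdots(s-j+1)$, with $j$ factors, times the rising factorial $(s-1)s\cdots(s+l-2)$, with $l$ factors. The binomial theorem thus gives
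\[
s(s-1)\,G\ =\ (1-x)^s(1-y)^{1-s}-1+sx-(s-1)y .
\]
Consequently $G$ vanishes for $y=x$, and
\[
\frac{\partial G}{\partial y}\ =\ \frac1s\left(\Big(\frac{1-x}{1-y}\Big)^s-1\right).
\]
Integrating and extracting the coefficient of $s^d$ proves~\eqref{eq:int}.

Now substitute $\xi=(1-u)x+uy$ with $0\le u\le1$, and put $\theta=u/(1-(1-u)x)$. Then
\[
\log\frac{1-x}{1-\xi}\ =\ \log\frac{1-\theta x}{1-\theta y}\ =\ \sum_{a\ge1}\theta^a\,\frac{y^a-x^a}{a},
\]
and $d\xi=(y-x)\,du$. For $A\ge1$, the Beta integral yields
\[
\int_0^1\theta^A\,du\ =\ \sum_{p\ge0}\binom{A+p-1}{p}\,x^p\int_0^1u^A(1-u)^p\,du\ =\ \sum_{p\ge0}\frac{A\,x^p}{(A+p)(A+p+1)} .
\]
Inserting these two expansions in~\eqref{eq:int} gives~\eqref{eq:pos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The vector $Nc$ is admissible. By Lemma~\ref{lem:IE} and homogeneity, the coefficient of $N^d$ in $M(Nc)$ is the function $M_d(c)$ of~\eqref{eq:Md}. The terms of degree $n$ in~\eqref{eq:pos} are those with $A+p=n-1$. We apply Lemma~\ref{lem:pairing} to each of them, the factor $y-x$ giving a block $\{h\}$ of size one. By~\eqref{eq:coef},
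\[
M_d(c)=\frac{d!}{n!}\sum\frac{n-1-|B_0|}{(d+1)!}\;|B_0|!\,\prod_{i=1}^{d+1}(|B_i|-1)!\;\,V\big(c_0+c(B_0),\,c_h,\,c(B_1),\ldots,c(B_{d+1})\big).
\]
Here the sum is over all ordered decompositions $[n]=B_0\sqcup\{h\}\sqcup B_1\sqcup\cdots\sqcup B_{d+1}$ in which $B_1,\ldots,B_{d+1}$ are nonempty.

Division by $(d+1)!$ forgets the order of $B_1,\ldots,B_{d+1}$. The factors $|B_0|!$ and $(|B_i|-1)!$ count the cyclic orders on $B_0\cup\{0\}$ and on $B_i$. So we are summing over permutations $\sigma$ with $d+3$ cycles and a marked fixed point $h\in[n]$, and $n-1-|B_0|=n-\ell(\sigma)$. This is the asserted formula. Finally, $n-\ell(\sigma)>0$ because $\sigma$ has at least four cycles, and $V(c_\sigma)\ge0$ by Proposition~\ref{prop:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The vector $c=t_1c^1+\cdots+t_qc^q$ is admissible and lies in the given chamber. By Theorem~\ref{thm:formula}, $M(c)-1$ is a fixed nonnegative combination of the polynomials $V_\pi(c)$. Now apply Proposition~\ref{prop:mixed}.
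\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Since $M$ is symmetric in $c_0,\ldots,c_n$, so is $M_d$ on admissible vectors. By homogeneity and continuity, $M_d$ is symmetric on $\C_n$. As $\C_n$ is generated by the vectors $e_i+e_j$ and $M_d$ is continuous and piecewise polynomial, it suffices to show that the derivative $\partial M_d$ in the direction $e_0+e_n$ is nonnegative at every generic $c\in\C_n$.

Let $\bar c=c^{0n}=(c_0+c_n,c_1,\ldots,c_{n-1})$. The derivative of $s_S$ is $-1$ if $n\in S$ and $0$ otherwise, and $s_{S\cup\{n\}}(c)=s_S(\bar c)$ for $S\subseteq[n-1]$. Using~\eqref{eq:Md} and~\eqref{eq:coef} we find
\[
(n-2)!\;\partial M_d(c)\ =\ -d\sum_{S\subseteq[n-1]}(n-2)!\,\alpha_{|S|+1,d}\;s_S(\bar c)_+^{\,d-1}\ =\ d\,\Big\langle-\frac{\partial G_d}{\partial x}\Big\rangle_{\bar c,\,d-1},
\]
where the bracket is taken with $n-1$ in place of $n$. Differentiating~\eqref{eq:int} gives
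\[
-\frac{\partial G_d}{\partial x}\ =\ \frac{G_{d-1}}{1-x}.
\]
By~\eqref{eq:pos}, this series is a nonnegative combination of products of a power of $x$ with $d+1$ factors of the form $y^a-x^a$. By Lemma~\ref{lem:pairing}, $\partial M_d(c)$ is therefore a nonnegative combination of values $V(c_\pi)$, for partitions $\pi$ with $d+2$ blocks. These values are nonnegative by Proposition~\ref{prop:mixed}.
\end{proof}

\begin{example}
Let $n=5$ and $c=(1,1,1,1,1,1)$, so that $M(Nc)=\frac12(N^3+3N^2+4N+2)$. Permutations of six elements with four cycles have cycle type $(3,1,1,1)$ or $(2,2,1,1)$, and $V(3,1,1,1)=0$ while $V(2,2,1,1)=1$. Among those of the second type, $30$ move $0$ and have weight $2\cdot3$, and $15$ fix $0$ and have weight $1\cdot4$. Theorem~\ref{thm:formula} gives $M_1(c)=(180+60)/5!=2$, as it should.
\end{example}

\section{Applications}

\subsection{Gelfand--Tsetlin polytopes with fixed weight}

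Let $\lambda/\mu$ be a skew shape and let $\nu=(\nu_1,\ldots,\nu_m)$ be a weak composition of $|\lambda/\mu|$. The Kostka number $K_{\lambda/\mu,\nu}$ counts the lattice points in the section of the skew Gelfand--Tsetlin polytope on which the weight equals $\nu$.

\begin{example}\label{ex:vertex}
Let $\lambda=(3,3)$, $\mu=\varnothing$ and $\nu=(1^6)$. Encode a tableau by the numbers $x_i$ of entries at most $i$ in its second row. The section is given by $x_1=0$, $x_6=3$, $0\le x_{i+1}-x_i\le1$ and $x_i+x_{i+1}\le i$. It has the vertex $(0,\frac12,\frac32,\frac32,2,3)$, so it is not a lattice polytope.
\end{example}

\begin{thm}\label{thm:kostka}
If $\lambda$ has at most two rows and $K_{\lambda/\mu,\nu}\ne0$, then $K_{N\lambda/N\mu,N\nu}$ is a polynomial in $N$ with nonnegative coefficients.
\end{thm}

\begin{proof}
The number $K_{\lambda/\mu,\nu}$ is the coefficient of $s_\lambda$ in $s_\mu h_{\nu_1}\cdots h_{\nu_m}$, and this coefficient can be computed in two variables. Hence $K_{N\lambda/N\mu,N\nu}=M(Nc)$ for $c=(\lambda_1-\lambda_2,\mu_1-\mu_2,\nu_1,\ldots,\nu_m)$. Since $M(c)\neq0$, the vector $c$ is admissible and Theorem~\ref{thm:formula} applies.
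\end{proof}

Alexandersson~\cite[Conjecture 3.5]{Alex} conjectured that adding a column to a tableau does not decrease any coefficient of the stretched Kostka polynomial $E_{\lambda,\nu}(N)=K_{N\lambda,N\nu}$. We confirm this when both shapes have at most two rows. Write $\mathbf 1_J$ for the indicator vector of a set $J$.

\begin{thm}\label{thm:column}
Let $\lambda$ have at most two rows, let $K_{\lambda,\nu}\neq0$, and let $J\subseteq[m]$ have size $r\in\{1,2\}$. Then $E_{\lambda+(1^r),\,\nu+\mathbf 1_J}(N)-E_{\lambda,\nu}(N)$ has nonnegative coefficients.
\end{thm}

\begin{proof}
Appending a zero to $\nu$ if necessary, we may assume that $m\ge2$. Then $E_{\lambda,\nu}(N)=M(Nc)$ for the admissible vector $c=(\lambda_1-\lambda_2,\nu_1,\ldots,\nu_m)$. Adding the column changes $c$ by $e_0+e_j$ if $J=\{j\}$, and by $e_i+e_j$ if $J=\{i,j\}$. The claim now follows from Theorem~\ref{thm:mono}.
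\end{proof}

\subsection{Littlewood--Richardson coefficients}

We first recover the positivity theorem of Ferroni--McGinnis~\cite{FM}, which contains the case of hypersimplices~\cite{Ferroni}.

\begin{cor}\label{cor:box}
For $c_1,\ldots,c_n\in\Z_{\ge0}$ and an integer $0\le r\le c_1+\cdots+c_n$, the polytope $\{x\in\R^n\colon0\le x_i\le c_i,\ \sum x_i=r\}$ is Ehrhart positive.
\end{cor}

\begin{proof}
Put $L=c_1+\cdots+c_n$ and $w=|L-2r|$. The number of lattice points in the polytope is the dimension of the weight space of weight $w$ in $U_{c_1}\otimes\cdots\otimes U_{c_n}$. This is the total multiplicity of $U_w,U_{w+2},\ldots,U_L$ in that module. Since
\[
U_{L+w}\otimes U_L\ =\ U_w\oplus U_{w+2}\oplus\cdots\oplus U_{2L+w},
\]
it equals $M(L+w,L,c_1,\ldots,c_n)$. Dilating the polytope scales this vector, so Theorem~\ref{thm:formula} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
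Appending zeros if necessary, we may assume that $m\ge3$. Let $W_\lambda$ be the irreducible $\GL_m$-module of highest weight $\lambda$, so that $c^\lambda_{\mu\nu}=\dim(W_\lambda^*\otimes W_\mu\otimes W_\nu)^{\GL_m}$. This dimension is unchanged if we permute the three factors, dualize all of them, or move a power of the determinant from one factor to another. These operations commute with stretching. We may therefore assume that $\lambda$ and $\mu$ are partitions and that
\[
\nu=(a,b,0,\ldots,0)\qquad\text{or}\qquad\nu=(a,0,\ldots,0,-b),\qquad a,b\ge0.
\]

In the first case, $c^\lambda_{\mu\nu}$ is the coefficient of $s_{(a,b)}(x_1,x_2)$ in $s_{\lambda/\mu}(x_1,x_2)$. A tableau of shape $\lambda/\mu$ with entries $1$ and $2$ is determined by the shape $\kappa$ formed by $\mu$ and the entries $1$. The conditions on $\kappa$ are
\[
l_i:=\max(\mu_i,\lambda_{i+1})\ \le\ \kappa_i\ \le\ \min(\lambda_i,\mu_{i-1})=:u_i\qquad(1\le i\le m),
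\]
where $\lambda_{m+1}=0$ and $\mu_0=\infty$. Since $c^\lambda_{\mu\nu}\ne0$, we have $l_i\le u_i$ for all $i$. Thus $s_{\lambda/\mu}(x_1,x_2)$ is a monomial times $\prod_ih_{u_i-l_i}(x_1,x_2)$, and by symmetry the monomial is a power of $x_1x_2$. It follows that
\[
c^{N\lambda}_{N\mu,N\nu}\ =\ M(Nc),\qquad c=(a-b,\,u_1-l_1,\ldots,u_m-l_m),
\]
and Theorem~\ref{thm:formula} applies.

In the second case, the character of $W_\nu$ is $h_a(x)h_b(x^{-1})-h_{a-1}(x)h_{b-1}(x^{-1})$, where $h_{-1}=0$. Let $X_r$ be the set of $\kappa\in\Z^m$ with coordinate sum $r$ such that
\[
\kappa_i\le\min(\lambda_i,\mu_i)\quad(i\le m),\qquad \kappa_i\ge\max(\lambda_{i+1},\mu_{i+1})\quad(i<m).
\]
By Pieri's rule, $c^\lambda_{\mu\nu}=|X_r|-|X_{r+1}|$ for $r=|\mu|-b$. Lowering $\kappa_m$ by one maps $X_{r+1}$ injectively into $X_r$, and the image consists of the points with $\kappa_m<\min(\lambda_m,\mu_m)$. Hence $c^\lambda_{\mu\nu}$ counts the points of $X_r$ with $\kappa_m=\min(\lambda_m,\mu_m)$. These are the lattice points in a nonempty section of a box in $\R^{m-1}$ by a hyperplane of constant coordinate sum. Stretching dilates this section, so Corollary~\ref{cor:box} completes the proof.
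\end{proof}

Theorem~\ref{thm:formula} also has a consequence in type $C$. By Wallach--Yacobi~\cite{WY}, the multiplicity space of an irreducible $\Sp_{2m-2}$-module in an irreducible $\Sp_{2m}$-module, if nonzero, is a tensor product of $m$ irreducible modules of $\Sp_2=\SL_2$. The highest weights of the factors are homogeneous piecewise linear functions of the two given highest weights. Every nonzero branching multiplicity from $\Sp_{2m}$ to $\Sp_{2m-2}\times\Sp_2$ therefore stretches to a polynomial with nonnegative coefficients.

\begin{thebibliography}{99}

\bibitem{Alex} P.~Alexandersson, \emph{Polynomiality of stretched Schubert structure constants and stable key expansions}, arXiv:2607.18746.

\bibitem{AA} P.~Alexandersson and E.~Alhajjar, \emph{Ehrhart positivity and Demazure characters}, in Algebraic and Geometric Combinatorics on Lattice Polytopes, World Scientific, 2019.

\bibitem{DW} H.~Derksen and J.~Weyman, \emph{On the Littlewood--Richardson polynomials}, J. Algebra 255 (2002).

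\bibitem{Ferroni} L.~Ferroni, \emph{Hypersimplices are Ehrhart positive}, J. Combin. Theory Ser. A 178 (2021), 105365.

\bibitem{FM} L.~Ferroni and D.~McGinnis, \emph{Lattice points in slices of prisms}, Canad. J. Math. 77 (2025).

\bibitem{FMP} L.~Ferroni, A.~H. Morales, and G.~Panova, \emph{Skew shapes, Ehrhart positivity, and beyond}, Proc. Lond. Math. Soc. (3) 133 (2026).

\bibitem{Ferudun} A.~Ferudun, \emph{Positivity of stretched Littlewood--Richardson coefficients for partitions of length at most five}, arXiv:2607.22301.

\bibitem{HK} J.-C. Hausmann and A.~Knutson, \emph{Polygon spaces and Grassmannians}, Enseign. Math. 43 (1997).

\bibitem{JM} K.~Jochemko and K.~Menon, \emph{Ehrhart positivity for marked order polytopes}, arXiv:2604.08394.

\bibitem{KTT} R.~C. King, C.~Tollu, and F.~Toumazet, \emph{Stretched Littlewood--Richardson and Kostka coefficients}, in Symmetry in Physics, CRM Proc. Lecture Notes 34, Amer. Math. Soc., 2004.

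\bibitem{LS} Y.~Li and S.~Shao, \emph{Polypositroids are Ehrhart positive}, arXiv:2611.36392.

\bibitem{McMullen} P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) 35 (1977).

\bibitem{Rassart} E.~Rassart, \emph{A polynomiality property for Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A 107 (2004).

\bibitem{Takakura} T.~Takakura, \emph{Intersection theory on symplectic quotients of products of spheres}, Internat. J. Math. 12 (2001).

\bibitem{WY} N.~Wallach and O.~Yacobi, \emph{A multiplicity formula for tensor products of $SL_2$ modules and an explicit $Sp_{2n}$ to $Sp_{2n-2}\times Sp_2$ branching formula}, in Symmetry in Mathematics and Physics, Contemp. Math. 490, Amer. Math. Soc., 2009.

\end{thebibliography}

\end{document}
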